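# A burst-excitation methodology with guaranteed generation of solitons in damped nonlinear oscillator chains

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines which vibration profiles can be created in a motionless chain of damped Duffing oscillators when the only actuator is the amplitude of a uniform harmonic base acceleration. For the envelope equation of a clamped chain, every mirror-symmetric profile can be reached exactly, in arbitrarily short time, and no other profile can be reached. This holds for any number of oscillators, any nonzero coupling and any damping. With unequal end springs, every profile can be reached. Consequently, in the usual weakly nonlinear scaling, a finite sequence of on–off bursts takes the mechanical chain from rest to any linearly stable soliton compatible with its symmetry. For the Nonlinear Schrödinger Equation (NLSE) on a ring with analytic mistuning, the same input gives approximate controllability if and only if the mistuning has no symmetry. All results are proved analytically.

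**Highlights**

- An exact description of the profiles reachable from rest under uniform excitation
- Guaranteed generation of stable localized modes, with no minimal number of oscillators
- Control of the NLSE by one nonnegative, spatially constant input

## 1. Introduction

Standing solitons offer a way to concentrate vibration energy in a periodic structure. Under external excitation their envelope obeys the damped, driven NLSE, whose stability chart was obtained in [2]. Rigorous existence and local stability results are now available at weak damping [3,4]. A soliton, however, coexists with a stable low-amplitude response, so these results do not explain how to reach it from rest.

Barbosa, Kacem and Bouhaddi [1] addressed this question with a design algorithm. The excitation is first raised beyond the stability region and then lowered to its operating value. The duration of the first stage and the number of oscillators are calibrated by numerical scanning, and success is demonstrated for a central soliton, with 49 oscillators in the final design. The procedure carries no guarantee and offers no choice of position. Earlier numerical studies formed solitons through instabilities [5] or through an optimized uniform force [6].

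In control theory, the cubic NLSE is known to be approximately controllable when several spatial modes are forced independently [7,8]. Those proofs generate new directions from products of the forced modes. They give nothing for a base acceleration, because products of uniform profiles remain uniform. The spatial information must then come from the linear term, which the cubic term dominates at large amplitude.

The present work overcomes this difficulty by using the uniform excitation to cancel the nonlinearity. The frequency and phase of the excitation are never changed. The novelties are: (I) the exact set of envelopes reachable from rest in any finite chain; (II) the same reachability with bursts of any prescribed level at weak damping; (III) a necessary and sufficient condition for controlling the NLSE on a ring with this single input; and (IV) a proof that the mechanical chain is captured by the selected soliton.

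Several ingredients are borrowed. The saturation strategy follows [7,8], and the use of a Stone–Weierstrass argument to complete it appears in [8]. The conjugation limit in Lemma 2 is a planar version of one in [9]. Generating polynomial maps from a Kerr term and affine operations goes back to [10], and amplification by squeezing is studied in [11]. Shears are used for Hamiltonian control in [12].

Section 2 introduces the model, and Section 3 constructs the operations that bursts can perform. Section 4 characterizes the reachable profiles. Section 5 gives the design algorithm and its validation, and Section 6 discusses the limitations.

## 2. Envelope equation under modulated base excitation

### 2.1. Mechanical model and scaling

We consider the chain of [1], with a time-dependent excitation amplitude $B_A\ge0$:

$$
\ddot\eta_n+2\zeta\omega_0\dot\eta_n+\omega_0^2\eta_n-\frac{k_{nl}}{m}\eta_n^3+\frac{k_c}{m}(2\eta_n-\eta_{n+1}-\eta_{n-1})=-B_A(t)\cos\omega t. \tag{1}
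$$

Here $n=1,\dots,N$, $N\geq2$ and $k_{nl},k_c>0$. End springs $\kappa_1k_c$ and $\kappa_2k_c$ are represented by $\eta_0=(1-\kappa_1)\eta_1$ and $\eta_{N+1}=(1-\kappa_2)\eta_N$. The clamped chain of [1] has $\kappa_1=\kappa_2=1$.

Let $\theta=\omega t$, $T=\epsilon\theta$, $\eta_n=-\ell u_n$, and

$$
\begin{gathered}
\omega_0^2=(1+2\epsilon)\omega^2,\qquad \zeta\omega_0=\epsilon\gamma\omega,\qquad k_c=2\epsilon Cm\omega^2,\\
k_{nl}\ell^2=\tfrac43\epsilon m\omega^2,\qquad B_A=4\epsilon\ell\omega^2h(T).
\end{gathered}\tag{2}
$$

Write $(Lu)_n=C(u_{n+1}-2u_n+u_{n-1})-u_n$, with the above end conditions. Products of vectors are taken site by site, and $\mathbf 1$ is the uniform profile. With primes denoting $d/d\theta$, the variable $\psi=\frac12(u+iu')e^{i\theta}$ satisfies exactly

$$
\psi'=i\epsilon e^{i\theta}\left[Lu-\gamma u'+\tfrac23u^3+2h\cos\theta\,\mathbf 1\right], \tag{3}
$$

where $u=2\,\mathrm{Re}(\psi e^{-i\theta})$ and $u'=2\,\mathrm{Im}(\psi e^{-i\theta})$. Averaging over $\theta$ gives the envelope equation

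$$
\psi_T=A\psi+2i|\psi|^2\psi+ih(T)\mathbf 1,\qquad A=iL-\gamma,\quad\gamma\ge0. \tag{4}
$$

The parameters $\gamma$ and $h$ play the roles of $\zeta_\epsilon$ and $h_1h_2$ in [1]. No continuity hypothesis has been made.

### 2.2. Finite chains and continuous rings

Equation (4) is studied in two settings.

- **Finite chain.** The state space is $X=\mathbb C^N$. The proofs allow any real symmetric matrix $L$.
- **Ring.** The state space is $X=H^1(\mathbb R/2\pi\mathbb Z;\mathbb C)$, and $L=d\,\partial_s^2-1+V(s)$ with $d\ne0$. The nonconstant real-analytic function $V$ describes a mistuning of the linear stiffness.

In both settings multiplication is continuous in $X$, and $e^{TA}$ is a strongly continuous group with $\|e^{TA}\|\le e^{K|T|}$. We use the standard facts that solutions are global, depend continuously on the initial state, and remain smooth if they start smooth. On the ring, smooth means $C^\infty$ in $s$. In a finite chain, every state counts as smooth.

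### 2.3. Restriction imposed by symmetry

Let $\mathcal A$ be the smallest real vector space that contains $\mathbf 1$ and is closed under products and under $L$. Set $\mathcal V=\mathcal A+i\mathcal A$. The vector field in (4) preserves $\mathcal V$, so a finite chain started from rest never leaves this space.

For the chain (1), with $e_n$ the coordinate vectors,

$$
L\mathbf 1=-\mathbf 1-C(\kappa_1e_1+\kappa_2e_N).
$$

If $\kappa_1=\kappa_2\ne0$, then $e_1+e_N\in\mathcal A$, and repeated application of $L$ yields every $e_n+e_{N+1-n}$. Symmetric vectors are themselves closed under products and $L$. Hence

$$
\mathcal V=\{\psi:\psi_n=\psi_{N+1-n}\text{ for all }n\}\qquad(\kappa_1=\kappa_2\neq0). \tag{5}
$$

If $\kappa_1\ne\kappa_2$, we may assume $\kappa_1\ne0$. The first entry of $L\mathbf 1$ then differs from all the others, so $e_1$ is a polynomial in $L\mathbf 1$. Applying $L$ repeatedly gives

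$$
\mathcal V=\mathbb C^N\qquad(\kappa_1\ne\kappa_2). \tag{6}
$$

## 3. Operations produced by uniform bursts

### 3.1. Inputs and fast maps

An *input* is a piecewise constant function $h\ge0$ on a finite interval. A *burst sequence of level $H$* is an input taking only the values $0$ and $H$.

We write $x\xrightarrow{\tau}y$ if, for every $\rho>0$, some input of duration less than $\tau+\rho$ takes $x$ to within $\rho$ of $y$. Two rules will be used throughout.

- If $x\xrightarrow{\tau}y$ and $y\xrightarrow{\tau'}z$, then $x\xrightarrow{\tau+\tau'}z$. To see this, choose the second input first and use continuous dependence.
- If $x\xrightarrow{\tau_j}y_j$, with $\tau_j\to\tau$ and $y_j\to y$, then $x\xrightarrow{\tau}y$.

A polynomial map $P$ of the plane $\mathbb C=\{q+ip\}$ acts on states site by site. It is called *fast* if $x\xrightarrow{0}P(x)$ for every smooth $x$. By the two rules, compositions of fast maps are fast, and so are coefficientwise limits of fast maps of bounded degree.

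Put $Y(T)=\int_0^Th$ and $\psi=w+iY\mathbf 1$. The equation for $w$ contains $Y$ but not $h$, and its solution depends continuously on $Y$ in the uniform norm. This has two consequences.

First, the input $h=b/\tau$ of duration $\tau\to0$ shows that the *kick* $w\mapsto w+ib$ is fast for $b\ge0$.

Second, the final state of any input bounded by $H$ can be approximated with a burst sequence of level $H$. It suffices to divide time into short intervals and to preserve the integral of $h$ on each. We call this *pulse-width modulation*.

### 3.2. Squeezing by three kicks

A large uniform motion acts on the remaining profile as a parametric excitation. The next lemma shows that this effect is enough to produce every area-preserving linear map.

**Lemma 1.** *Every affine map of the plane with determinant one is fast.*

*Proof.* Let $a$ be large, and consider free motion ($h=0$) in the time $\sigma=a^2T$. Write $\psi=aZ(\sigma)\mathbf 1+W$, where the scalar $Z$ solves $Z_\sigma=2i|Z|^2Z$. Then

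$$
W_\sigma=2i(2|Z|^2W+Z^2\overline W)+a^{-2}AW+O(a^{-1}), \tag{7}
$$

with the last term measured in $X$ for bounded $W$. The group $e^{\sigma a^{-2}A}$ tends strongly to the identity. Variation of constants and Gronwall's inequality therefore show that, on bounded $\sigma$-intervals, $W$ converges to the solution of (7) with its last two terms removed.

This limit equation is the linearization of the twist $Z\mapsto Ze^{2i\sigma|Z|^2}$. If $Z$ turns through an angle $\varphi$, the radial and tangential components of $W$ relative to $Z$ are multiplied by

$$
U(\varphi)=\begin{pmatrix}1&0\\2\varphi&1\end{pmatrix}.
$$

A kick of size $ab$ adds $ib$ to $Z$ and leaves $W$ unchanged. For small $\beta\ge0$, start with $Z=0$, $W=x$, and follow this loop:

1. Kick $Z$ to $i$, and let it turn through $\pi/2$ to $-1$.
2. Kick it to $-1+i\tan\beta$, and let it turn through $\pi/2+\beta$ to $-i\sec\beta$.
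3. Kick it back to $0$.

The second kick rotates the local frame by $-\beta$, and the final frame is opposite to the initial one. The free motion lasts $O(a^{-2})$. Letting $a\to\infty$, we obtain a fast linear map whose matrix in the initial frame is

$$
M(\beta)=-U(\pi/2+\beta)\,R(\beta)\,U(\pi/2),
$$

where $R(\beta)$ is the rotation by $\beta$. Its determinant is one, and

$$
\operatorname{tr}M(\beta)=-2\cos\beta+2(\pi+\beta)\sin\beta .
$$

For small $\beta>0$ the trace lies in $(-2,2)$ and varies strictly with $\beta$. There is thus a sequence $\beta_j\to0$ for which $M(\beta_j)$ is conjugate to an irrational rotation. The closure of its positive powers is a circle group of fast maps.

These circle groups cannot all coincide. Otherwise the limit $M(0)=-U(\pi)$, whose powers are unbounded, would lie in a compact group.

The fast matrices in $SL_2(\mathbb R)$ with fast inverse form a closed subgroup, which therefore contains two distinct circle groups. Two-dimensional subalgebras of $\mathfrak{sl}_2(\mathbb R)$ are triangular and contain no generator of a circle group. The subgroup is consequently all of $SL_2(\mathbb R)$.

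Finally, conjugating kicks by rotations gives all translations. ∎

### 3.3. Cancellation of the nonlinearity

For a real polynomial $g$ and $\lambda>0$, define the shear and the squeeze

$$
S_g(q+ip)=q+i\big(p+g(q)\big),\qquad D_\lambda(q+ip)=\lambda q+ip/\lambda .
$$

**Lemma 2.** *The shears $S_{cq^2}$ and $S_{cq^3}$ are fast for every real $c$.*

*Proof.* Let $x=q+ip$ be smooth and $c>0$. Apply $D_\lambda$, followed by free motion of duration $\tau=c\lambda^{-4}/2$.

Since $\tau\lambda^2\to0$, the solution remains $O(\lambda)$. Smoothness gives $e^{TA}D_\lambda x=D_\lambda x+O(\lambda^{-3})$ for $T\le\tau$. Variation of constants then yields $\psi=\lambda q+O(\lambda^{-1})$, and hence $|\psi|^2\psi=\lambda^3q^3+O(\lambda)$. Substituting this back, we find

$$
\psi(\tau)=\lambda q+i\lambda^{-1}(p+cq^3)+O(\lambda^{-3}).
$$

After $D_\lambda^{-1}$ is applied, the error is $O(\lambda^{-2})$. Thus $S_{cq^3}$ is fast for $c>0$.

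Conjugate this shear by a real translation $a$, and remove the affine terms using Lemma 1. The result is $S_g$ with $g=c(q^3+3aq^2)$. For any $b\neq0$, take $c=b/(3a)$ and let $|a|\to\infty$, with $a$ of the sign of $b$. This shows that $S_{bq^2}$ is fast.

For the remaining sign of the cubic shear, let $b$ be any real number. Apply $S_{aq^2}$, then the linear map $(q,p)\mapsto(q+ba^{-2}p,\,p)$, and then $S_{-aq^2}$. The image is

$$
\tilde q=q+ba^{-1}q^2+ba^{-2}p,\qquad \tilde p=p+a(q^2-\tilde q^{\,2}).
$$

As $a\to\infty$, it tends to $(q,\,p-2bq^3)$. ∎

Three rotated cubic shears reproduce the nonlinear term of (4). Indeed, expanding the cube gives

$$
\sum_{\varphi\in\{0,\pi/3,2\pi/3\}}e^{i\varphi}\big(\mathrm{Re}(e^{-i\varphi}w)\big)^3=\tfrac98|w|^2w . \tag{8}
$$

Since the shears are available with either sign, they can be used to remove that term.

**Lemma 3.** *For every smooth $x$ and every $\tau>0$, one has $x\xrightarrow{\tau}e^{\tau A}x$.*

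*Proof.* Compose the three rotated copies of $S_{cq^3}$, with $c=-16\delta/9$. By (8), this gives a fast map

$$
\Theta_\delta(w)=w-2i\delta|w|^2w+O(\delta^2).
$$

The free flow of (4) satisfies $\Phi_\delta(y)=e^{\delta A}y+2i\delta|y|^2y+o(\delta)$, uniformly for $y$ in a compact set. Hence

$$
\Theta_\delta\Phi_\delta(y)=e^{\delta A}y+o(\delta).
$$

Moreover, $\Theta_\delta\Phi_\delta$ preserves smoothness and has Lipschitz constant $1+O(\delta)$ on bounded sets.

Take $\delta=\tau/k$, and let $E_j$ be the distance between $(\Theta_\delta\Phi_\delta)^jx$ and $e^{j\delta A}x$. The linear orbit over $[0,\tau]$ is compact, so $E_{j+1}\le(1+K'\delta)E_j+o(\delta)$ with a constant $K'$ independent of $k$. Therefore $E_k\to0$. The free motion has total duration $\tau$, and the two rules finish the proof. ∎

### 3.4. From uniform to nonuniform profiles

**Lemma 4.** *For every smooth $x$ and every $v\in\mathcal V$, one has $x\xrightarrow{0}x+v$.*

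*Proof.* Let $\mathcal T$ be the set of smooth real profiles $v$ such that $x\xrightarrow0x+zv$ for all smooth $x$ and all $z\in\mathbb C$. It is a real vector space containing $\mathbf 1$. Because rotations are fast, membership only needs to be checked for $z=ic$ with $c>0$.

Let $v\in\mathcal T$. Add $av$, apply $S_{ca^{-2}q^2}$, and subtract $av$. As $a\to\infty$, the result satisfies

$$
x+ica^{-2}(\mathrm{Re}\,x+av)^2\longrightarrow x+icv^2 .
$$

Thus $v^2\in\mathcal T$. By polarization, $\mathcal T$ is closed under products.

Next add $av$, apply Lemma 3 with $\tau=c/a$, and subtract $av$. The duration tends to zero, and

$$
e^{cA/a}x+a\big(e^{cA/a}v-v\big)\longrightarrow x+icLv-c\gamma v .
$$

Adding $c\gamma v$ shows that $Lv\in\mathcal T$. Hence $\mathcal A\subset\mathcal T$. ∎

## 4. Reachable vibration profiles

### 4.1. Finite chains

In a finite chain, approximate steering can be made exact. Let $\mathfrak g$ be the real Lie algebra generated by the constant field $i\mathbf 1$ and the free field $f(\psi)=A\psi+2i|\psi|^2\psi$.

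**Lemma 5.** *The algebra $\mathfrak g$ contains every constant field with value in $\mathcal V$.*

*Proof.* Up to sign, a bracket with a constant field is a directional derivative. The third derivative of $f$ along $i\mathbf 1$ is $-12\cdot\mathbf 1$, so $z\mathbf 1\in\mathfrak g$ for every $z\in\mathbb C$.

The second derivative of $f$ along $z\mathbf 1$ is $4i(2|z|^2\psi+z^2\overline\psi)$. Taking $z=1,i,e^{i\pi/4}$ shows that $i\psi$ and $\overline\psi$ belong to $\mathfrak g$. These fields generate the rotations and the squeezes. The finite-dimensional space of fields in $\mathfrak g$ of degree at most three is therefore invariant under conjugation by those maps.

Now $\lambda^{-4}D_\lambda^{-1}f(D_\lambda\psi)\to2iq^3$ as $\lambda\to\infty$, so $iq^3\in\mathfrak g$. By (8), $i|\psi|^2\psi\in\mathfrak g$, and consequently $A\psi\in\mathfrak g$.

Let $u,v$ be real constant fields in $\mathfrak g$. Brackets with $i\psi$ multiply constant fields by $\pm i$, and a bracket with $A\psi$ gives $iLv-\gamma v$. Hence $Lv\in\mathfrak g$. The third derivative of $iq^3$ along $u,v,\mathbf 1$ is $6iuv$, so $uv\in\mathfrak g$. The real constant fields in $\mathfrak g$ thus include $\mathcal A$. ∎

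We use Krener's theorem in the following form [13, Ch. 8]. Suppose that the Lie algebra of a family of vector fields spans the tangent space everywhere. Then, from any point, there is a finite sequence of forward arcs of arbitrarily small total duration whose endpoint has full rank as a function of the durations. In particular, the set reachable in any short time has nonempty interior.

**Theorem 1.** *Consider Equation (4) for a finite chain, with any $\gamma\ge0$. For all $x,y\in\mathcal V$ and $\tau>0$, some input of duration less than $\tau$ takes $x$ exactly to $y$.*

*In particular, for every $N$ and $C>0$, the profiles reachable from rest are exactly the mirror-symmetric ones if $\kappa_1=\kappa_2\ne0$, and all profiles if $\kappa_1\ne\kappa_2$.*

*Proof.* By Lemma 5, Krener's theorem applies on $\mathcal V$ to the reversed fields $-f$ and $-f-i\mathbf 1$. It gives a nonempty open subset of $\mathcal V$ from which $y$ is reached exactly in time less than $\tau/2$. By Lemma 4, this subset is reached from $x$ in time less than $\tau/2$. The last statement follows from Section 2.3. ∎

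### 4.2. Bursts of a prescribed level

Theorem 1 places no bound on the excitation. Some relation between excitation and damping is unavoidable. If $\gamma>0$ and $h\le H$, then

$$
\frac{d}{dT}\|\psi\|_2\le-\gamma\|\psi\|_2+H\sqrt N,
$$

so a chain started from rest obeys $\|\psi\|_2\le H\sqrt N/\gamma$. Conversely, any level is sufficient when the damping is weak.

**Theorem 2.** *Fix a finite chain, a level $H>0$ and a radius $r>0$. There is $\gamma_0>0$ such that, for $0\le\gamma<\gamma_0$, every $y\in\mathcal V$ with $\|y\|_2\le r$ is reached exactly from rest by a burst sequence of level $H$. The number of bursts and the total duration are bounded independently of $y$ and $\gamma$.*

*Proof.* Let $\gamma=0$. For $h=0$ and for $h=H$, Equation (4) is Hamiltonian on $\mathcal V$, with energy

$$
\tfrac12\langle L\psi,\psi\rangle+\tfrac12\sum_n|\psi_n|^4+h\sum_n\mathrm{Re}\,\psi_n .
$$

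Its sublevel sets are compact. By Poincaré's recurrence theorem, both fields have a dense set of recurrent points.

On a connected manifold, if complete fields have this property and their Lie algebra spans everywhere, then any two points are joined by finitely many forward arcs [14; 13, Ch. 8]. By Lemma 5, this result applies to our two fields on $\mathcal V$.

Given $y$, start from rest with a full-rank sequence from Krener's theorem, and continue with a sequence ending at $y$. The later arcs are diffeomorphisms, so the endpoint still has full rank in the initial durations. By the implicit function theorem, adjusting these durations reaches every nearby target for all sufficiently small $\gamma$, as in [15]. Finitely many such neighborhoods cover the compact ball. ∎

### 4.3. Continuous ring and number of oscillators

Let $G$ be the finite group of rotations and reflections of the ring that preserve $V$. Let $H^1_G$ be the space of $G$-invariant states in $X$.

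**Theorem 3.** *On the ring, $x\xrightarrow0x+v$ for every smooth $x$ and every $v\in H^1_G$. For each $\tau>0$, the $H^1$-closure of the set reachable from rest in time less than $\tau$ is exactly $H^1_G$.*

*The NLSE is therefore approximately controllable from rest by a nonnegative uniform input if and only if $G$ is trivial.*

*Proof.* By uniqueness, solutions starting from rest are $G$-invariant. By Lemma 4, it remains to show that $\mathcal A$ is dense in the real functions of $H^1_G$. All elements of $\mathcal A$ are $G$-invariant.

We first show that $\mathcal A$ separates the orbits of $G$. It contains $V=L\mathbf 1+\mathbf 1$. For $u,v\in\mathcal A$, it also contains

$$
u_{ss}=d^{-1}\big(Lu+(1-V)u\big),\qquad 2u_sv_s=(uv)_{ss}-u_{ss}v-uv_{ss}.
$$

It therefore contains all even derivatives of $V$ and all products of two odd derivatives.

Suppose that $\mathcal A$ does not separate $s_1$ from $s_2$. The even derivatives of $V$ then agree at these points, and the odd derivatives agree up to one common sign. By analyticity, $V(s_1+s)=V(s_2\pm s)$ for all $s$. The two points thus lie in the same orbit.

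Next, polynomial approximation in $C^1$ shows that the $H^1$-closure $\overline{\mathcal A}$ contains every smooth function of finitely many elements of $\mathcal A$. Take a point $s_0$ and an invariant open neighborhood of its orbit. By separation and compactness, some finite sum $\sum_j(u_j-u_j(s_0))^2$, with $u_j\in\mathcal A$, is bounded below by a positive constant outside that neighborhood. Composing this sum with a cutoff gives a bump function in $\overline{\mathcal A}$. After normalization, such functions provide a partition of unity subordinate to any cover by invariant open sets.

Finally, $V$ has finitely many critical points. Smooth invariant functions that are constant near these points are dense in $H^1_G$. Near each orbit, such a real function $v$ is either constant or a smooth function of the local coordinate $V$. A partition of unity $\{\chi_j\}$ then gives

$$
v=\sum_j\chi_jF_j(V)\in\overline{\mathcal A}. \qquad ∎
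$$

For example, $V=\nu(\cos s+\sin2s)$ has no symmetry for any $\nu\ne0$. An arbitrarily weak mistuning thus makes every profile approximately reachable.

The same input also works for all sufficiently long cyclic chains. Sample the ring at spacing $\Delta s=2\pi/N$, with coupling $C=d/\Delta s^2$, and fix the input. The samples of the smooth solution starting from rest satisfy the lattice equation with residual $O(N^{-2})$ in the discrete $H^1$ norm. In this norm, the product estimate, the bound on $e^{TA}$ and the bound on the maximum norm are all uniform in $N$. Gronwall's inequality gives an error $O(N^{-2})$ at every site.

## 5. Design algorithm and analytical validation

### 5.1. Capture in the mechanical chain

We now return from the envelope equation to Equation (1).

**Theorem 4.** *Fix $N$, $C>0$, the end springs, $\gamma>0$ and an operating level $h_*$. Let $\psi^*\in\mathcal V$ be an equilibrium of (4) at $h=h_*$, with all eigenvalues of its Jacobian on $\mathbb C^N$ in the open left half-plane.*

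*For every sufficiently large $H$, there are a burst sequence of level $H$ and a number $\epsilon_0>0$ with the following property. For $0<\epsilon<\epsilon_0$, the chain (1)–(2), started from rest, driven by these bursts and then held at $h_*$, converges exponentially to an asymptotically stable periodic motion*

$$
\eta_n(t)=-2\ell\left[\mathrm{Re}\big(\psi_n^*e^{-i\omega t}\big)+O(\epsilon)\right]. \tag{9}
$$

*Capture persists under sufficiently small errors in the initial state, the switching times and the matrix $L$, including errors that break the symmetry. If Theorem 2 applies to $\gamma$ and $\psi^*$ with a given level $H$, that level may be used.*

*Proof.* Let $F$ be the right-hand side of (4) at $h=h_*$. By Lyapunov's theorem, there are an inner product, a constant $c>0$ and a closed ball $\mathcal B$ centered at $\psi^*$ such that $\langle DF(\psi)w,w\rangle\le-c|w|^2$ on $\mathcal B$.

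The period map of (3) equals $\psi+2\pi\epsilon F(\psi)+O(\epsilon^2)$ in $C^1(\mathcal B)$. For small $\epsilon$, it has Lipschitz constant at most $1-c\epsilon$ and moves $\psi^*$ by $O(\epsilon^2)$. It therefore maps $\mathcal B$ into itself and has a fixed point within $O(\epsilon)$ of $\psi^*$, which attracts all of $\mathcal B$. This fixed point gives the motion (9).

By Theorem 1 and pulse-width modulation, or by Theorem 2, a burst sequence takes (4) from rest into the concentric ball of half the radius.

The first-order averaging theorem states that a smooth periodic system and its average remain $O(\epsilon)$ apart over bounded intervals of $T$ [16, Ch. 2]. We apply it on each of the finitely many intervals where $h$ is constant. For small $\epsilon$, the solution of (3) then lies in $\mathcal B$ at the start of the first full period after the bursts.

The strict inequalities used above survive small changes of the data, which proves the persistence statement. ∎

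### 5.2. Design methodology

The preceding results lead to the following algorithm.

1. Choose $N$, $C$, $\gamma$, $h_*$ and a linearly stable target $\psi^*$.
2. If the target is not mirror-symmetric, make the end springs slightly unequal. The target persists by the implicit function theorem.
3. Express the target in terms of $\mathbf 1$, products and applications of $L$, as in Section 2.3.
4. Replace these operations by kicks and free motion, using Lemmas 1–4. Fix the limiting parameters from the outermost construction inward, until the final state lies in the half-radius ball of Theorem 4.
5. Convert the input into bursts by pulse-width modulation, and hold $h_*$ afterwards.
6. Choose $\epsilon<\epsilon_0$, and obtain the physical parameters from (2).

Step 4 terminates because each of its limits has been proved. The algorithm applies to every linearly stable soliton of the discrete envelope equation, whether broad or narrow.

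### 5.3. Example: choice of position and intensity

An explicit family of targets follows from the classical continuation from zero coupling [17]. Take $0<\gamma<1/2$ and $h_*=\gamma/\sqrt2$. For $C=0$, the intensity $\mu=2|\psi|^2$ of an equilibrium satisfies

$$
\mu\big((\mu-1)^2+\gamma^2\big)=\gamma^2 .
$$

Two of the roots are $\mu=1$ and $\mu_-=\frac12\big(1-\sqrt{1-4\gamma^2}\big)$. The single-site Jacobian has trace $-2\gamma$ and determinant $\gamma^2+(\mu-1)(3\mu-1)$. At these roots the determinant equals $\gamma^2$ and $(1-\mu_-)(1-2\mu_-)$, respectively, so both states are stable.

Assign the high state to any set $J$ of sites, and the low state to the others. The implicit function theorem in the maximum norm continues this pattern to a stable equilibrium for small $C$, with a threshold independent of $N$ and $J$. By local uniqueness, the equilibrium is symmetric whenever $J$ and the end springs are.

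Theorem 4 then creates from rest any symmetric pattern in the clamped chain. With unequal end springs it creates any pattern, including a single localized mode at a prescribed site. To leading order in $C$ and $\epsilon$, the ratio of peak kinetic energies between high and low sites is $1/\mu_-$. This ratio is $10$ for $\gamma=0.3$ and about $99$ for $\gamma=0.1$.

## 6. Concluding remarks

Symmetry is the only obstruction to creating an envelope profile in these chains by modulating a uniform base excitation. The numerically calibrated generation of a central soliton in [1] is thereby replaced by a guarantee covering every linearly stable mode that the symmetry allows. The number of oscillators, the coupling and the damping determine which modes are stable, but they do not prevent any of these modes from being generated.

The results establish feasibility and do not estimate cost. No useful bounds are obtained for the number of bursts, the required level or the thresholds $\gamma_0$ and $\epsilon_0$, and the construction of Section 3 passes through large envelope amplitudes. The continuum theorem concerns rings, while clamped ends are treated for each finite $N$. Finding short burst sequences of moderate level is the natural next step toward experiments.
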